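\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\mM{\mathfrak{M}}
\def\cP{{\cal P}}
\def\cZ{{\cal Z}}
\def\T{{\rm T}}
\def\tr{\mathop{\rm tr}}
\def\gap{\mathop{\rm gap}}
\def\im{\mathop{\rm Im}}

\begin{document}

\title{\bf Eigenvalue Density and Repulsion for\\
Real Matrix Brownian Motion\\ from an Arbitrary Initial Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalues of $A+W(t)$, where $A$ is an arbitrary real
$N\times N$ matrix and the entries of $W(t)$ are independent real Brownian
motions. For the real eigenvalues we prove a sharp Wegner estimate. Their
density is at most $1/\sqrt{2\pi t}$ times a probability determined by a
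Weierstrass canonical product, with equality when $A$ is scalar. For the
non-real eigenvalues we prove density and level repulsion bounds that are
uniform in $N$ and $A$ up to the real axis. The latter bounds hold also for a
class of non-Gaussian matrices. As an application we determine, up to absolute
constants, the worst-case probability of a small eigenvalue gap under real
Gaussian noise. If $\|A\|\le1$ and the noise has variance $\gamma^2/N$ with
$\gamma\le1$, the largest possible probability of a gap at most $s$ has order
$\min\{1,\,N^{3/2}s^2/\gamma^3,\,N^2s^2/\gamma^2\}$.
\end{abstract}

\section{Introduction}

Denote by $\mM$ the set of finite sums of point masses on $\C$ that are
invariant under complex conjugation. Its elements are called configurations.
The eigenvalues $\lambda_1,\dots,\lambda_N$ of a real $N\times N$ matrix $M$
form a configuration $\Xi_M=\sum_i\delta_{\lambda_i}\in\mM$, and we put
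$\gap(M)=\min_{i\ne j}|\lambda_i-\lambda_j|$. Let $\HH$ be the open upper
half-plane. When $M$ is random, the {\it correlation function}
$\rho_{k,l}(x_1,\dots,x_k;z_1,\dots,z_l)$ is the density on $\R^k\times\HH^l$
of the expected number of ordered tuples of distinct eigenvalues. Thus
$\rho_{1,0}$ and $\rho_{0,1}$ are the densities of the real and the non-real
eigenvalues.

Our main object is the $\mM$-valued process $\Xi_{M(t)}$ with
\begin{equation}
M(t)=A+W(t),\qquad t>0,
\label{eq:M}
\end{equation}
where $A\in\R^{N\times N}$ is fixed and the entries of $W(t)$ are independent
standard real Brownian motions. It appears in the following settings.

\begin{description}
\item{(i)} For $A=0$ it is the {\it real Ginibre ensemble}. Edelman, Kostlan
and Shub \cite{EKS94} computed $\rho_{1,0}$ and found about $\sqrt{2N/\pi}$
real eigenvalues on average. Edelman \cite{Ede97} computed $\rho_{0,1}$. The
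smallest gaps away from the real axis were studied by Lopatto and Meeker
\cite{LM26}.

\item{(ii)} With the normalization
\begin{equation}
\|A\|\le1,\qquad t=\gamma^2/N,\qquad 0<\gamma\le1,
\label{eq:norm}
\end{equation}
it is the basic model in the {\it smoothed analysis} of the real nonsymmetric
eigenvalue problem \cite{BGKS24,JSS21}. Noise is added to an input matrix to
separate its eigenvalues, as in the diagonalization algorithm of
\cite{BGKS23}. Estimates are then needed for every $A$.

\item{(iii)} For real $x$, the squared singular values of $M(t)-x$ are the
eigenvalues of a {\it Wishart process} \cite{Bru91}. They are the real
counterpart of the noncolliding squared Bessel process, and they start from the
squared singular values of $A-x$.
\end{description}

The problem treated here is to find the correct bounds, uniform in $A$, for the
densities (Wegner estimates) and for the probability of a small gap. The best
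earlier results known to us are as follows, in the normalization
(\ref{eq:norm}). The least singular value estimate of Banks, Kulkarni,
Mukherjee and Srivastava \cite{BKMS21} gives $\rho_{1,0}\le N/2\gamma$ (see
Section 1.4 of \cite{EJ24}). This allows all $N$ eigenvalues to be real. For
$\gamma=1$, Erd\H{o}s and Ji \cite{EJ24} bounded the expected number of
eigenvalues in a disc ${\cal D}$ in the bulk by
$N^{o(1)}(N|{\cal D}|)^{1-o(1)}/{\rm dist}({\cal D},\R)$. This does not give a
bounded density, and it degenerates at the real axis. Banks, Garza-Vargas,
Kulkarni and Srivastava \cite{BGKS24} proved
$\P(\gap\le s)=O(N^4s^{2/7}\gamma^{-5/2})$. Independently Jain, Sah and Sawhney
\cite{JSS21} obtained a gap bound that is better by a polynomial factor. All
these proofs rest on lower tails of small singular values.

Our bound on $\rho_{1,0}$ is instead in the spirit of Katori and Tanemura \cite{KT11}. For the
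noncolliding squared Bessel process they made an arbitrary configuration the
zero set of an {\it entire function}, its Weierstrass canonical product, and
expressed the correlation functions through that function alone. The number of
particles then disappears from the formulas and from the estimates. Their
theorem does not apply to (\ref{eq:M}), since the determinantal structure is
lost for real matrices.

First we consider the initial configuration in (iii). We bound
$\rho_{1,0}(x)$ by an entire function of that configuration and sum its power
series. All constants depending on $N$ cancel, and what remains depends only on
the canonical product (Theorem \ref{thm:real}). Under (\ref{eq:norm}) this gives
\[
\rho_{1,0}(x)\le\frac1\gamma\sqrt{\frac{N}{2\pi}},
\]
and the constant is attained.

Next we turn to the eigenvalues themselves. We single out two eigenvalues
and regard all others as zeros of an entire function. Conditioning on further
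eigenvalues only adds zeros, and our estimates are uniform in the zero set. We
obtain
\[
\rho_{0,1}(z)\le C\frac{N}{\gamma^2}\min\Big\{1,\frac{\sqrt N\,\im z}{\gamma}\Big\}
\]
together with level repulsion bounds of every order (Theorem \ref{thm:corr}).
The main point near the axis is that two nearby real eigenvalues can be traded
for a conjugate pair at bounded cost, however non-normal the matrix is.

As an application we settle the gap problem for real Gaussian noise (Theorem
\ref{thm:gap}). For all $N\ge2$, $0<\gamma\le1$ and $s>0$, up to absolute
constants,
\begin{equation}
\sup_{\|A\|\le1}\P\big(\gap(M(\gamma^2/N))\le s\big)\asymp
\min\Big\{1,\ \frac{N^{3/2}s^2}{\gamma^3},\ \frac{N^2s^2}{\gamma^2}\Big\}.
\label{eq:gapintro}
\end{equation}

Several tools are borrowed. The partial Schur decomposition is that of
\cite{EKS94,Ede97}. The zonal polynomial identities are due mainly to James and
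Constantine \cite{Con63,Mui82}. Bounding a correlation function by moving one
particle and using the mean value inequality is the isotropic averaging method
that Thoma \cite{Tho24} developed for Coulomb gases.

Two limitations should be stated. Our bounds on $\rho_{0,1}$ and on the gap hold
for many non-Gaussian laws, but not under the mere boundedness of densities
assumed in \cite{BGKS24,JSS21}. Also, we do not bound correlation functions
having two or more real arguments that are far from all other real arguments.

Section 2 fixes notation and states the theorems. Section 3 collects the facts
about matrix integrals and entire functions that we need. The theorems are
proved in Section 4.

\section{Preliminaries and Main Results}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm
and $D(z,r)$ for an open disc. The $n\times m$ matrix with independent standard
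real Gaussian entries is $G_{n,m}$, and $G_n=G_{n,n}$. The letters $c,C$ denote
positive absolute constants, and $C_R$ depends only on $R$. Their values may
change from line to line. Products over a configuration count multiplicities.

For $z\in\C$ let $\xi_z$ be the configuration of squared singular values of
$A-z$. For $\xi=\sum_{i=1}^N\delta_{a_i}$ on $(0,\infty)$, the canonical product
of \cite{KT11} is
\[
\Pi_0(\xi,u)=\prod_{a\in\xi}\Big(1-\frac ua\Big),\qquad u\in\C.
\]
With independent standard Gaussian vectors $g_i\in\R^2$ we set
$\Sigma(\xi)=\sum_ig_ig_i^\T/a_i$. The law of this $2\times2$ matrix is
determined by the canonical product. Indeed, if $\Theta$ is symmetric with
eigenvalues $\theta_1,\theta_2<\min_ia_i$, then
\[
\E\,e^{\tr(\Theta\Sigma(\xi))/2}=\{\Pi_0(\xi,\theta_1)\Pi_0(\xi,\theta_2)\}^{-1/2}.
\]
Define
\begin{equation}
U_t(\xi)=\P\big(\|\Sigma(\xi)\|\ge1/t\big),
\label{eq:U}
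\end{equation}
and put $U_t(\xi)=1$ when $\xi$ has a point at the origin.

\begin{thm}
\label{thm:real}
Let $N\ge1$, $A\in\R^{N\times N}$ and $t>0$.

\noindent{\rm (i)} The density of real eigenvalues of $M(t)$ satisfies
\begin{equation}
\rho_{1,0}(x)\le\frac{U_t(\xi_x)}{\sqrt{2\pi t}}\le\frac1{\sqrt{2\pi t}},
\qquad x\in\R.
\label{eq:real}
\end{equation}
The first inequality is an equality for all $x$ if $A$ is a multiple of the
identity.

\noindent{\rm (ii)} The expected number of real eigenvalues is at most
\begin{equation}
\sqrt{\frac2\pi}\Big(\E\|G_{N,2}\|+\frac{\|A\|}{\sqrt t}\Big)
\le\sqrt{\frac2\pi}\Big(\sqrt N+\sqrt2+\frac{\|A\|}{\sqrt t}\Big).
\label{eq:count}
\end{equation}
For $A=0$ it equals the left-hand side.
\end{thm}

\noindent{\bf Remark 1.}
The trace of $\Sigma(\xi)$ is a sum of independent exponential variables with
rates $a_i/2$. Hence, if the points of $\xi_x$ are positive and distinct,
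\[
\sqrt{2\pi t}\,\rho_{1,0}(x)\le
2t\sum_{a\in\xi_x}p^{(0)}(t,0|a)\,\Phi_0(\xi_x,a,0),\qquad
\Phi_0(\xi,a,u)=\prod_{b\in\xi,\,b\ne a}\frac{b-u}{b-a}.
\]
Here $p^{(0)}(t,0|a)=e^{-a/2t}/2t$ is the squared Bessel transition density of
index $0$. The correlation kernel of \cite{KT11} is built from the same sum.
\medskip

For a random real $N\times N$ matrix $M$ and $t>0$ we introduce a condition.
\medskip

\noindent{\bf (C.$t$)} \ $M$ has a density $g(M)e^{-\|M\|_F^2/2t}$, where
$g:\R^{N\times N}\to(0,\infty)$ and $\log g$ is convex.
\medskip

\noindent The matrix $M(t)$ satisfies it, also when $A$ is random and
independent of $W$. So does $A+X$ whenever the entries of $X$ are independent
with densities $e^{-v_{ij}}$ such that $v_{ij}\in C^2(\R)$ and $v_{ij}''\le1/t$.
Logistic, Student and Cauchy laws of scale $C\sqrt t$ are examples.

To the arguments of $\rho_{k,l}$ we attach the configuration
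$\eta=\sum_i\delta_{x_i}+\sum_j(\delta_{z_j}+\delta_{\bar z_j})$ and the
truncated Vandermonde product over its unordered pairs,
\[
\Delta_t(\eta)=\prod_{\{a,b\}\subset\eta}\min\Big\{1,\frac{|a-b|}{\sqrt t}\Big\}.
\]

\begin{thm}
\label{thm:corr}
Let $R\ge1$. Assume either that {\rm (i)} $M$ satisfies {\bf (C.$t$)} and $k$ is
even, or that {\rm (ii)} $M=M(t)$ and $k$ is arbitrary. Then for all $N$ and $l$,
\begin{equation}
\rho_{k,l}(x_1,\dots,x_k;z_1,\dots,z_l)\le
\Big(\frac{C_R}{\sqrt t}\Big)^{k+2l}\Delta_t(\eta)
\label{eq:corr}
\end{equation}
almost everywhere on the set where $|x_{2j-1}-x_{2j}|\le R\sqrt t$ for
$1\le j\le k/2$.
\end{thm}

No restriction is placed on the non-real arguments. In particular, under
{\bf (C.$t$)},
\[
\rho_{0,1}(z)\le\frac Ct\min\Big\{1,\frac{\im z}{\sqrt t}\Big\},\qquad
\rho_{0,2}(z_1,z_2)\le\frac{C}{t^2}\min\Big\{1,\frac{|z_1-z_2|^2}{t}\Big\}.
\]

\begin{thm}
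\label{thm:gap}
Let $N\ge2$ and $s,t>0$.

\noindent{\rm (i)} Suppose that $M$ satisfies {\bf (C.$t$)}. Let $L\ge\sqrt N$
be such that $\P(\|M\|>L\sqrt t)\le L/N$; the choice $L=N$ is always allowed.
Then
\[
\P\big(\gap(M)\le s\sqrt t\big)\le CLs^2.
\]
{\rm (ii)} Let $K\ge0$ and $L=\min\{N,\sqrt N+K\}$. Then
\[
c\min\{1,Ls^2\}\le\sup_{\|A\|\le K\sqrt t}\P\big(\gap(M(t))\le s\sqrt t\big)
\le C\min\{1,Ls^2\}.
\]
\end{thm}

Taking $t=\gamma^2/N$ and $K=\sqrt N/\gamma$ in (ii) gives (\ref{eq:gapintro}).

\section{Some Properties of Matrix Integrals and Entire Functions}

\subsection{Zonal polynomial expansions}

For a partition $\kappa$ of length $\ell(\kappa)$, let $C_\kappa$ be the zonal
polynomial, $\cZ_\kappa=C_\kappa/|\kappa|!$ and
$(a)_\kappa=\prod_i(a-(i-1)/2)_{\kappa_i}$. The value $\cZ_\kappa(Y)$ depends
only on the nonzero eigenvalues of $Y$, and vanishes if there are fewer than
$\ell(\kappa)$ of them. For a symmetric $n\times n$ matrix $Y$ and $b>(n-1)/2$,
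the series
\[
{}_1F_1(a;b;Y)=\sum_{\ell(\kappa)\le n}\frac{(a)_\kappa}{(b)_\kappa}\cZ_\kappa(Y)
\]
defines an entire function. Let $dO$ be the Haar probability measure on the
orthogonal group. We quote from Chapter 7 of \cite{Mui82} the identities
\begin{gather}
\sum_\kappa\cZ_\kappa(Y)=e^{\tr Y},\qquad
\cZ_\kappa(I_n)=c_\kappa\,(n/2)_\kappa,
\label{eq:Z1}\\
\int_{O(n)}\cZ_\kappa(XOYO^\T)\,dO=\frac{\cZ_\kappa(X)\cZ_\kappa(Y)}{\cZ_\kappa(I_n)},
\qquad\ell(\kappa)\le n,
\label{eq:Z2}\\
{}_1F_1(a;b;Y)=e^{\tr Y}{}_1F_1(b-a;b;-Y),
\label{eq:Z3}
\end{gather}
where $c_\kappa>0$ does not depend on $n$. From the same chapter, if $S$ is a
symmetric $2\times2$ matrix with density proportional to $(\det S)^{a-3/2}$ on
$0<S<I_2$, where $a>1/2$, then
\begin{equation}
\E\,\cZ_\kappa(S)=\frac{(a)_\kappa}{(a+3/2)_\kappa}\cZ_\kappa(I_2),
\qquad\ell(\kappa)\le2.
\label{eq:Z4}
\end{equation}

In terms of the monic Jack polynomial $P_\kappa$ of parameter $2$, one has
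$\cZ_\kappa=P_\kappa/\prod({\rm arm}+1+{\rm leg}/2)$, the product being over the
boxes of $\kappa$. In $N$ variables $P_{\kappa+1^N}=\det\cdot P_\kappa$
(Chapters VI and VII of \cite{Mac95}). The new box in row $i$ has arm $\kappa_i$
and leg $N-i$. Hence, for an $N\times N$ matrix $Y$,
\begin{equation}
\cZ_{\kappa+1^N}(Y)=\frac{\det Y\,\cZ_\kappa(Y)}{\prod_{i=1}^N(\kappa_i+1+\frac{N-i}2)}
=b_N\det Y\,\frac{(\frac{N+1}2)_\kappa}{(\frac{N+3}2)_\kappa}\cZ_\kappa(Y),
\label{eq:Z5}
\end{equation}
where $b_N>0$ depends only on $N$.

For $B\in\R^{n\times n}$ the ratio
\[
J_n(B^\T B)=\frac{\E|\det(B+G_n)|}{\E|\det G_n|},\qquad
\E|\det G_n|=\frac{2^{n/2}\,\Gamma(\frac{n+1}2)}{\sqrt\pi},
\]
depends only on the singular values of $B$. We set $J_0=1$. The formula for the
moments of a noncentral Wishart determinant (Theorem 10.3.7 of \cite{Mui82}),
combined with (\ref{eq:Z3}), reads
\begin{equation}
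J_n(Y)=e^{-\tr Y/2}\,{}_1F_1\Big(\frac{n+1}2;\frac n2;\frac Y2\Big).
\label{eq:J}
\end{equation}

The next lemma is a special case of the real version of \'Sniady's comparison
theorem \cite{BKMS21}. It has a short direct proof.

\begin{lem}
\label{lem:mono}
If $0\le Y\le Y'$ as quadratic forms, then $J_n(Y)\le J_n(Y')$.
\end{lem}
\begin{proof}
Let $B={\rm diag}(\sigma_1,\dots,\sigma_n)$. The determinant is affine in
$\sigma_i$, so $\E|\det(B+G_n)|$ is convex in $\sigma_i$. Changing the sign of
row $i$ shows that it is even. It is therefore nondecreasing in $\sigma_i\ge0$.
Finally, the ordered eigenvalues of $Y'$ dominate those of $Y$.
\end{proof}

\begin{lem}
\label{lem:sum}
Let $X\ge0$ be an $N\times N$ matrix with eigenvalue configuration $\xi$. Write
$O\in O(N)$ as $(v,V)$, where $v$ is the first column. Then
\begin{equation}
\int_{O(N)}e^{-v^\T Xv/2}J_{N-1}(V^\T XV)\,dO=U_1(\xi).
\label{eq:sum}
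\end{equation}
\end{lem}
\begin{proof}
For $N=1$ both sides equal $e^{-X/2}$. Let $N\ge2$ and call the left-hand side
$I(X)$. By (\ref{eq:Z1}) and (\ref{eq:Z2}),
\[
\int\cZ_\kappa(V^\T XV/2)\,dO=\frac{(\frac{N-1}2)_\kappa}{(\frac N2)_\kappa}\cZ_\kappa(X/2).
\]
This factor is the reciprocal of the coefficient in (\ref{eq:J}) with $n=N-1$.
Since $v^\T Xv+\tr V^\T XV=\tr X$ and all terms are nonnegative,
\[
I(X)=e^{-\tr X/2}\sum_{\ell(\kappa)\le N-1}\cZ_\kappa(X/2).
\]
The partitions missing from the exponential series are those of length $N$, that
is, those of the form $\kappa+1^N$. By (\ref{eq:Z5}) and (\ref{eq:Z3}),
\begin{equation}
1-I(X)=b_N\det(X/2)\;{}_1F_1\Big(1;\frac{N+3}2;-\frac X2\Big).
\label{eq:1-I}
\end{equation}
This proves (\ref{eq:sum}) when $X$ is singular.

For invertible $X$ we follow Constantine's computation of the largest eigenvalue
distribution of a Wishart matrix \cite{Con63}. The matrix $\Sigma(\xi)$ has the
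law of $G_{N,2}^\T X^{-1}G_{N,2}$, so
\[
1-U_1(\xi)=\frac{\det X}{(2\pi)^N}\int_{Z\in\R^{N\times2},\,\|Z\|<1}
e^{-\tr(XZZ^\T)/2}\,dZ.
\]
Let $Z$ be uniform on this ball. Its law is invariant under $Z\mapsto OZ$, and
$S=Z^\T Z$ has density proportional to $(\det S)^{(N-3)/2}$ on $0<S<I_2$. By
(\ref{eq:Z1}), (\ref{eq:Z2}) and (\ref{eq:Z4}),
\[
\E\,\cZ_\kappa(XZZ^\T)=\cZ_\kappa(X)\frac{\E\,\cZ_\kappa(S)}{\cZ_\kappa(I_N)}
=\frac{(1)_\kappa}{(\frac{N+3}2)_\kappa}\cZ_\kappa(X),
\]
where both sides vanish if $\ell(\kappa)>2$. Expanding the exponential, we see
that $1-U_1(\xi)$ equals (\ref{eq:1-I}) times a constant independent of $X$. Take
$X=\lambda I_N$ and let $\lambda\to\infty$. Then $U_1(\xi)\to0$. Also
$I(X)=e^{-\lambda/2}J_{N-1}(\lambda I_{N-1})\to0$, because $J_{N-1}$ grows
polynomially. Hence the constant is $1$.
\end{proof}

\subsection{Partial Schur decomposition}

For $\zeta\in\mM$ let $\chi_\zeta(z)=\prod_{a\in\zeta}(z-a)$, a real polynomial.
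We abbreviate $\chi_{\Xi_T}$ to $\chi_T$. Let $m\in\{1,2\}$ and $m\le N$. The
symbol $\sum^{(m)}_\eta$ denotes the sum over all $m$-point configurations
$\eta\in\mM$ contained in $\Xi_M$. For $m=1$ these are the real eigenvalues. For
$m=2$ we call them {\it pairs}. A pair consists of two real eigenvalues or of two
conjugate ones.

\begin{lem}[\cite{EKS94,Ede97}]
\label{lem:schur}
For measurable $\Psi\ge0$,
\begin{equation}
\int dM\,{\sum_\eta}^{(m)}\Psi(M,\eta)
=v_{N,m}\int dO\,dT\,dY\,dM'\,|\det\chi_T(M')|\,\Psi(M,\Xi_T),
\label{eq:schur}
\end{equation}
where on the right $T\in\R^{m\times m}$ and
\[
M=O\begin{pmatrix}T&Y\\0&M'\end{pmatrix}O^\T.
\]
The constant $v_{N,m}$ is the volume of the Grassmannian of $m$-planes in $\R^N$.
In particular $v_{N,1}=\pi^{N/2}/\Gamma(N/2)$.
\end{lem}
\begin{proof}
Almost every $M$ has simple spectrum, and then the configurations $\eta$
correspond bijectively to the $m$-dimensional invariant subspaces $E$. Apply the
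area formula to the map $(E,M)\mapsto M$ on the bundle $\{ME\subset E\}$. By
invariance it suffices to find the Jacobian at $E=\R^m$. Variations of $T,Y,M'$
change the corresponding blocks of $M$. Rotating $E$ in the direction
$Z\in\R^{(N-m)\times m}$ changes the lower left block by $ZT-M'Z$. The determinant
of this linear map has modulus
$\prod_{a\in\Xi_T}\prod_{b\in\Xi_{M'}}|a-b|=|\det\chi_T(M')|$.
\end{proof}

For $\zeta\in\mM$ let $\cP_n(\zeta)$ be the class of probability densities on
$\R^{n\times n}$ of the form
\begin{equation}
|\det\chi_\zeta(M)|\,g(M)\,e^{-\|M\|_F^2/2},\qquad
g:\R^{n\times n}\to(0,\infty)\ \mbox{log-convex}.
\label{eq:class}
\end{equation}
The case $\zeta=0$ is {\bf (C.$1$)}. The next lemma says that conditioning on
eigenvalues adds them to the zeros of $\chi_\zeta$.

\begin{lem}
\label{lem:cond}
Let $M$ have a density in $\cP_N(\zeta)$, and let $\varphi,\psi\ge0$ be
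measurable. Suppose that $\E\,\varphi(\eta,\Xi_{M'})\le\psi(\eta)$ for every
$m$-point $\eta\in\mM$ and every $M'$ with a density in $\cP_{N-m}(\zeta+\eta)$.
Then
\[
\E\,{\sum_\eta}^{(m)}\varphi(\eta,\Xi_M-\eta)\le\E\,{\sum_\eta}^{(m)}\psi(\eta).
\]
\end{lem}
\begin{proof}
Apply (\ref{eq:schur}) to both sides and fix $O,T,Y$. Up to a factor independent
of $M'$, the weight of $M'$ is
$|\det\chi_{\zeta+\Xi_T}(M')|\,g(M)e^{-\|M'\|_F^2/2}$. Since $M$ is affine in
$M'$, the function $g(M)$ is log-convex in $M'$. The weight is integrable for
almost all $O,T,Y$, because the total integral is at most $N^m$. So it is a
multiple of a member of $\cP_{N-m}(\zeta+\Xi_T)$, and the hypothesis applies.
\end{proof}

\subsection{Weights of $2\times2$ blocks}

We parametrize a pair by $(x,h)\in\R^2$, its points being
$\lambda_\pm=x\pm\sqrt{-h}$. Real pairs have $h<0$ and conjugate pairs have
$h>0$. The matrix
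\[
T=\begin{pmatrix}x+\sigma\cos\theta&\sigma\sin\theta+\alpha\\
\sigma\sin\theta-\alpha&x-\sigma\cos\theta\end{pmatrix}
\]
has $h=\alpha^2-\sigma^2$ and $\|T\|_F^2/2=x^2+\alpha^2+\sigma^2$.

Let $g:\R^{2\times2}\to(0,\infty)$ be log-convex, and let
$\bar g(x,\alpha,\sigma)$ be the average of $g(T)$ over $\theta$ and the sign of
$\alpha$. By H\"older's inequality, positive mixtures of log-convex functions are
log-convex. Thus $\bar g$ is log-convex on $\R^3$. It is even in $\alpha$ and in
$\sigma$, hence {\it nondecreasing in $|\alpha|$ and in $|\sigma|$}. We have
$dT=4\sigma\,dx\,d\alpha\,d\sigma\,d\theta$. With $u=\sigma^2$, the image of
$g(T)e^{-\|T\|_F^2/2}dT$ under $T\mapsto(x,h)$ is therefore $4\pi w(x,h)\,dx\,dh$,
where
\begin{equation}
w(x,h)=\int_{\max\{0,-h\}}^\infty
\frac{e^{-x^2-2u-h}}{\sqrt{u+h}}\,\bar g\big(x,\sqrt{u+h},\sqrt u\big)\,du.
\label{eq:w}
\end{equation}

\begin{lem}
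\label{lem:w}
Suppose that $w$ is finite almost everywhere. Then it is finite everywhere and
has the following properties.

\noindent{\rm (i)} If $|h|\le R^2$, then
$C_R^{-1}w(x,0)\le w(x,h)\le C_Rw(x,0)$.

\noindent{\rm (ii)} For each $x_0\in\R$ there is $b\in\R$ such that
\[
w(x,0)\ge w(x_0,0)\,e^{2b(x-x_0)-(x-x_0)^2},\qquad x\in\R.
\]
{\rm (iii)} For each $z_0=x_0+iy_0\in\HH$ there is $b\in\C$ such that, for all
$z=x+iy$ with $y\ge y_0/2$,
\[
y\,w(x,y^2)\ge\tfrac12\,y_0\,w(x_0,y_0^2)\,|e^{b(z-z_0)}|^2e^{-|z-z_0|^2}.
\]
\end{lem}
\begin{proof}
(i) Put $a=R^2$ and $f(v)=\bar g(x,\sqrt v,\sqrt v)$, a nondecreasing function.
Substitute $v=\min\{u,u+h\}$ in (\ref{eq:w}), so that $\{u,u+h\}=\{v,v+|h|\}$. For
every $|h|\le a$, the quantity $e^{x^2+|h|}w(x,h)$ then lies between
\[
I_-=\int_0^\infty\frac{e^{-2v}f(v)}{\sqrt{v+a}}\,dv\qquad\mbox{and}\qquad
I_+=\int_0^\infty\frac{e^{-2v}f(v+a)}{\sqrt v}\,dv.
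\]
By monotonicity, the part of $I_+$ over $(0,1)$ is at most $C$ times the part over
$(1,2)$. For $v\ge1$ we have $v^{-1/2}\le(1+2a)^{1/2}(v+2a)^{-1/2}$. Shifting $v$
by $a$ gives $I_+\le C(1+2a)^{1/2}e^{2a}I_-$, which proves (i).

(ii) By (i), $w(x,0)$ is finite for almost every $x$. The function
$e^{x^2}w(x,0)$ is log-convex, so it is finite for all $x$. By (i) again, $w$ is
finite everywhere. A supporting line of $x^2+\log w(x,0)$ at $x_0$ gives (ii).

(iii) For $y\ge y_0/2$ we have $y/\sqrt{u+y^2}\ge\frac12y_0/\sqrt{u+y_0^2}$. Hence
$y\,w(x,y^2)\ge\frac12e^{-|z|^2}\Lambda(z)$, where
\[
\Lambda(z)=\int_0^\infty\frac{y_0\,e^{-2u}}{\sqrt{u+y_0^2}}\,
\bar g\big(x,\sqrt{u+y^2},\sqrt u\big)\,du.
\]
In particular $\Lambda$ is finite near $z_0$, and
$e^{-|z_0|^2}\Lambda(z_0)=y_0w(x_0,y_0^2)$. The function $\sqrt{u+y^2}$ is convex
in $y$, while $\log\bar g$ is convex and nondecreasing in $\alpha\ge0$. Thus
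$\Lambda$ is log-convex on $\C$. A supporting plane of $\log\Lambda$ at $z_0$ gives
(iii).
\end{proof}

\subsection{Entire functions with prescribed zeros}

For $\zeta\in\mM$ and $r>0$ put
\[
\Omega_r(\zeta,z)=\prod_{a\in\zeta}\min\Big\{1,\frac{|z-a|}r\Big\}.
\]
Integrals over subsets of $\C$ are taken with respect to area.

\begin{lem}
\label{lem:jensen}
If $H$ is entire and divisible by $\chi_\zeta$, then for all $z_0\in\C$ and $r>0$,
\begin{align}
|H(z_0)|^2&\le r^{-2}\,\Omega_r(\zeta,z_0)^2\int_{D(z_0,2r)}|H|^2,
\label{eq:jen1}\\
|H(z_0)|^2&\le C\,\Omega_1(\zeta,z_0)^2\int_{D(z_0,2)}|H(z)|^2\,|\im z|.
\label{eq:jen2}
\end{align}
\end{lem}
\begin{proof}
We may assume $H(z_0)\ne0$. Let $\langle\cdot\rangle$ be the average over the
annulus $r<|z-z_0|<2r$. Jensen's formula on each circle of the annulus gives
\[
\log|H(z_0)|^2\le\log\Omega_r(\zeta,z_0)^2+\langle\log|H|^2\rangle.
\]
Concavity of the logarithm gives (\ref{eq:jen1}). For $r=1$ write
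$\log|H|^2=\log(|H|^2|\im z|)-\log|\im z|$ and use concavity on the first term.
Since $\langle\log|\im z|\rangle\ge-C$ uniformly in $z_0$, we get (\ref{eq:jen2}).
\end{proof}

\begin{lem}
\label{lem:compact}
For $R\ge1$ and $\varepsilon>0$ there is $C_{R,\varepsilon}$ such that, for every
entire $H$ and every $y\in[0,1]$,
\[
\sup_{D(0,R)}|H|^2\le\varepsilon\int_{D(0,R+4)}|H(z)|^2\,|\im z|
+C_{R,\varepsilon}\int_{-1}^1|H(x+iy)|^2dx.
\]
\end{lem}
\begin{proof}
Otherwise there are $H_n$ and $y_n\to y$ for which the supremum is $1$, the first
integral is at most $1/\varepsilon$ and the second tends to $0$. By
(\ref{eq:jen2}) with $\zeta=0$, the $H_n$ are uniformly bounded on $D(0,R+2)$. A
subsequence converges locally uniformly there. The limit vanishes on
$[-1,1]+iy$, hence identically. This contradicts the normalization.
\end{proof}

\section{Proofs of Theorems}

Dividing all matrices by $\sqrt t$, we assume throughout that $t=1$.

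\subsection{Proof of Theorem \ref{thm:real}}

(i) Replacing $A$ by $A-x$, we may take $x=0$. Put $X=A^\T A$. We use Lemma
\ref{lem:schur} with $m=1$ and $O=(v,V)$. At $T=0$,
\[
\|M-A\|_F^2=v^\T Xv+\|Y-v^\T AV\|_F^2+\|M'-B\|_F^2,\qquad B=V^\T AV.
\]
Integration over $Y$ and $M'$ gives
\begin{align*}
\rho_{1,0}(0)&=\frac{v_{N,1}}{(2\pi)^{N/2}}
\int e^{-v^\T Xv/2}\,\E|\det(B+G_{N-1})|\,dO\\
&=\frac1{\sqrt{2\pi}}\int e^{-v^\T Xv/2}J_{N-1}(B^\T B)\,dO.
\end{align*}
Now $B^\T B=V^\T A^\T VV^\T AV\le V^\T XV$, with equality when $A$ is scalar.
Lemmas \ref{lem:mono} and \ref{lem:sum} give (i).

(ii) All singular values of $A-x$ are at least $|x|-\|A\|$. Therefore
\[
U_1(\xi_x)\le\P\big(\|G_{N,2}\|\ge|x|-\|A\|\big),
\]
with equality for $A=0$. The integral of the right-hand side over $\R$ is
$2\|A\|+2\E\|G_{N,2}\|$. Gordon's inequality
$\E\|G_{N,2}\|\le\sqrt N+\sqrt2$ (Theorem II.13 of \cite{DS01}) finishes the
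proof. \qed

\subsection{Proof of Theorem \ref{thm:corr}}

Let $M$ have the density (\ref{eq:class}) with $n=N\ge2$. Let $q(x,h)$ be the
density of the expected number of pairs in the coordinates $(x,h)$. A change of
variables gives
\begin{equation}
\rho_{0,1}(x+iy)=2y\,q(x,y^2),\qquad
\rho_{2,0}(x+y,x-y)=|y|\,q(x,-y^2).
\label{eq:rhoq}
\end{equation}

Apply Lemma \ref{lem:schur} with $m=2$ and write $\omega=(O,Y,M')$. For fixed
$\omega$ the function $T\mapsto g(M)$ is log-convex. Let $w_\omega$ be its weight
(\ref{eq:w}), and let
\[
F_\omega=\chi_{\zeta+\Xi_{M'}}.
\]
The zeros of this real entire function are the points of $\zeta$ and the other
$N-2$ eigenvalues. Since $|\det\chi_T(M')|=|\det\chi_{M'}(T)|$, we find
\begin{equation}
q(x,h)=\int\mu(d\omega)\,|F_\omega(\lambda_+)F_\omega(\lambda_-)|\,w_\omega(x,h),
\label{eq:q}
\end{equation}
where
\[
\mu(d\omega)=4\pi v_{N,2}\,|\det\chi_\zeta(M')|\,
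e^{-(\|Y\|_F^2+\|M'\|_F^2)/2}\,dO\,dY\,dM'.
\]
We take (\ref{eq:rhoq}) and (\ref{eq:q}) as pointwise definitions, and set $q=0$
if $N<2$. Because $\int q\le N^2$, Lemma \ref{lem:w} applies to $w_\omega$ for
$\mu$-almost every $\omega$.

Write ${\cal N}(D)=\int_{D\cap\HH}\rho_{0,1}$ for $D\subset\C$, and
$r(z)=\min\{1,\im z/4\}$ for $z\in\HH$. We first bound the densities by local
averages.

\begin{lem}
\label{lem:local}
For every density in $\cP_N(\zeta)$, every $z\in\HH$ with $r=r(z)$, and every
$(x,h)$ with $|h|\le R^2$,
\begin{align}
\rho_{0,1}(z)&\le Cr^{-2}\,\Omega_r(\zeta,z)^2\,{\cal N}(D(z,2r)),
\label{eq:A}\\
q(x,h)&\le C_R\,\Omega_1(\zeta,\lambda_+)\Omega_1(\zeta,\lambda_-)\,
{\cal N}(D(x,R+2)).
\label{eq:B}
\end{align}
\end{lem}
\begin{proof}
It suffices to prove both inequalities for the integrand of (\ref{eq:q}). We drop
the index $\omega$ and write $z'=x'+iy'$ for the integration variable.

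For (\ref{eq:A}), take $b$ from Lemma \ref{lem:w} (iii) at $z=x+iy$ and put
$H(z')=F(z')e^{b(z'-z)}$. On $D(z,2r)$ we have $y'\ge y/2$ and $|z'-z|\le2$, so
\[
y\,w(x,y^2)\,|H(z')|^2\le2e^4\,y'w(x',y'^2)\,|F(z')|^2.
\]
Since $H(z)=F(z)$, the claim follows from (\ref{eq:jen1}).

For (\ref{eq:B}), take the real number $b$ from Lemma \ref{lem:w} (ii) at $x$ and
put $H(z')=F(z')e^{b(z'-x)}$. As $\lambda_++\lambda_-=2x$, we have
$H(\lambda_+)H(\lambda_-)=F(\lambda_+)F(\lambda_-)$. Also
$|H(\bar z')|=|H(z')|$ and $|\lambda_\pm-x|\le R$. Applying (\ref{eq:jen2}) at
$\lambda_+$ and at $\lambda_-$ gives
\[
|F(\lambda_+)F(\lambda_-)|\le C\,\Omega_1(\zeta,\lambda_+)\Omega_1(\zeta,\lambda_-)
\int_{D(x,R+2)\cap\HH}|H(z')|^2\,y'.
\]
On this domain Lemma \ref{lem:w} (i) and (ii) give
$w(x,h)|H(z')|^2\le C_R\,w(x',y'^2)|F(z')|^2$. The claim follows.
\end{proof}

Next we show that the local averages are bounded.

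\begin{lem}
\label{lem:bounded}
There is an absolute constant $C$ such that $\rho_{0,1}\le C$ on $\HH$ for all
$N$, all $\zeta\in\mM$ and all densities in $\cP_N(\zeta)$.
\end{lem}
\begin{proof}
{\it Step 1: away from the axis.} Fix $N$. Let $S$ be the supremum of
$r(z)^2\rho_{0,1}(z)$ over all $z\in\HH$, $n\le N$, $\zeta\in\mM$ and all densities
in $\cP_n(\zeta)$. By (\ref{eq:A}), $S\le CN<\infty$.

On $D(z,2r(z))$ we have $r(z')\ge r(z)/2$, so
${\cal N}(D(z,2r(z)))\le16\pi S$. Inserting this in (\ref{eq:A}) gives, for all
these densities,
\begin{equation}
\rho_{0,1}(z)\le CS\,r(z)^{-2}\,\Omega_{r(z)}(\zeta,z)^2.
\label{eq:S}
\end{equation}

Fix one such density and $z_0\in\HH$. Let $r=r(z_0)$ and $0<\varepsilon\le1$.
Partition $D(z_0,2r)$ into at most $C\varepsilon^{-2}$ sets $Q$ of diameter at most
$\varepsilon r$. For each of them, $\E\,\Xi_M(Q)\le CS\varepsilon^2$. Suppose that
$z\in Q$ and that $M'$ has a density in
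$\cP_{n-2}(\zeta+\delta_z+\delta_{\bar z})$. The zero at $z$ makes the factor
$\Omega^2$ in (\ref{eq:S}) at most $4\varepsilon^2$ on $Q$. Hence
$\E\,\Xi_{M'}(Q)\le CS\varepsilon^4$. Lemma \ref{lem:cond} now gives
\[
\E\big[\Xi_M(Q)(\Xi_M(Q)-1)\big]\le CS^2\varepsilon^6.
\]
Every integer $j\ge0$ satisfies $j\le1+j(j-1)$. Summing over $Q$, we obtain
${\cal N}(D(z_0,2r))\le C(\varepsilon^{-2}+S^2\varepsilon^4)$. By (\ref{eq:A}),
after taking the supremum,
\[
S\le C(\varepsilon^{-2}+S^2\varepsilon^4).
\]
If $S\ge1$, the choice $\varepsilon=S^{-1/3}$ gives $S\le CS^{2/3}$. Thus $S$ is
bounded by an absolute constant.

{\it Step 2: near the axis.} Fix a density and let
$S'=\sup\{q(x,h):x\in\R,\,|h|\le1\}$. By (\ref{eq:B}) with $R=1$,
\[
S'\le C\sup_x{\cal N}(D(x,3))\le CN.
\]
We split $D(x,3)\cap\HH$ at height $\varepsilon\le1$. Below that height
$\rho_{0,1}\le2yS'$. Above it $\rho_{0,1}\le Cy^{-2}$ by Step 1. Therefore
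$S'\le C(\varepsilon^2S'+\varepsilon^{-1})$. A small absolute $\varepsilon$ gives
$S'\le C$. This bounds $\rho_{0,1}$ for $y\le1$, and Step 1 bounds it for $y\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
We claim that for even $k$, all $N,\zeta$ and all densities in $\cP_N(\zeta)$,
\begin{equation}
\rho_{k,l}\le C_R^{k+2l}\,\Delta_1(\eta)\prod_{a\in\eta}\Omega_1(\zeta,a)
\label{eq:claim}
\end{equation}
almost everywhere on the set in the theorem. On that set $\eta$ is a sum of
$k/2+l$ pairs, and we use induction on their number.

Suppose there is one pair. By Lemma \ref{lem:bounded}, the factors ${\cal N}$ in
Lemma \ref{lem:local} are bounded. For a conjugate pair with $\im z\ge4$ we have
$r(z)=1$, and (\ref{eq:claim}) follows from (\ref{eq:A}). For a conjugate pair with
$\im z\le4$, or a real pair at distance at most $R$, it follows from (\ref{eq:B})
and (\ref{eq:rhoq}).

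In general write $\eta=\eta_1+\eta'$, where $\eta_1$ is one of the pairs. The
induction hypothesis bounds the correlation function at $\eta'$ uniformly over
$\cP_{N-2}(\zeta+\eta_1)$. By Lemma \ref{lem:cond}, $\rho_{k,l}$ is almost
everywhere at most that bound times the one-pair correlation function at
$\eta_1$. The product is the right-hand side of (\ref{eq:claim}), because
\[
\Delta_1(\eta)=\Delta_1(\eta_1)\Delta_1(\eta')\prod_{a\in\eta'}\Omega_1(\eta_1,a),
\qquad
\Omega_1(\zeta+\eta_1,a)=\Omega_1(\zeta,a)\Omega_1(\eta_1,a).
\]
This proves the claim. Taking $\zeta=0$ gives the theorem for even $k$.

Finally let $M=M(1)$ and let $k$ be odd. Apply Lemma \ref{lem:cond} with $m=1$ to
the point $x_k$. Bound its density by Theorem \ref{thm:real}, and bound the
correlation function of the remaining points by (\ref{eq:claim}) with
$\zeta=\delta_{x_k}$. This gives (\ref{eq:corr}).
\end{proof}

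\subsection{Proof of Theorem \ref{thm:gap}}

The lower bound needs initial matrices that produce many pairs close to the axis.
We construct them first.

\begin{lem}
\label{lem:example}
Let $N\ge2$, $K\ge0$ and $L=\min\{N,\sqrt N+K\}$. There are a matrix $A$ with
$\|A\|\le K$ and a set $I\subset\R$ of length at most $L$ such that, for $M(1)$,
\[
\int_I\rho_{0,1}(x+iy)\,dx\ge cLy,\qquad0<y\le1/2.
\]
\end{lem}
\begin{proof}
Let $R\ge1$ be a large absolute constant, to be fixed below.

{\it Case 1: $K<4R\sqrt N$.} Take $A=0$ and $I=[-\sqrt N/2,\sqrt N/2]$. Edelman's
formula \cite{Ede97} is
\[
\rho_{0,1}(z)=\sqrt{\frac2\pi}\,y\,e^{2y^2}{\rm erfc}(\sqrt2\,y)\;
e^{-|z|^2}\sum_{j=0}^{N-2}\frac{|z|^{2j}}{j!},\qquad z=x+iy.
\]
The last two factors give the probability that a Poisson variable of mean
$|z|^2\le(N+1)/4$ is at most $N-2$. By Markov's inequality it is at least $1/4$.
Since $\sqrt N\le L\le(1+4R)\sqrt N$, the claim follows.

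{\it Case 2: $K\ge4R\sqrt N$.} Let $m=\lfloor\min\{N/2,K/4R\}\rfloor\ge1$ and
$u_j=4Rj$ for $1\le j\le m$. Let $A={\rm diag}(a_1,\dots,a_N)$, where each $u_j$
occurs twice and the other entries equal $-K$. Put
$I=\bigcup_j[u_j-1,u_j+1]$. Then $\|A\|\le K$ and $L/8R\le2m\le L$.

We first show that $D(u_j,R)$ contains a pair with probability at least $1/2$.
With $G=W(1)$, expansion in principal minors gives
\[
\phi(z):=\frac{\det(A+G-z)}{\det(A-z)}-1
=\sum_{\emptyset\ne J\subset\{1,\dots,N\}}\frac{\det G_{JJ}}{\prod_{i\in J}(a_i-z)}.
\]
The minors are orthogonal in $L^2$, and $\E(\det G_{JJ})^2=|J|!$. Hence
\begin{equation}
\E|\phi(z)|^2=\int_{-\infty}^0e^{u}\,\Pi_0(\xi_z,u)\,du-1
\le\sum_{n\ge1}\Big(\sum_{i=1}^N|a_i-z|^{-2}\Big)^n.
\label{eq:back}
\end{equation}
The integral is the backward squared Bessel evolution of the canonical product
used in \cite{KT11}, evaluated at the origin.

On the annulus $R/2\le|z-u_j|\le3R/2$ we have
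$\sum_i|a_i-z|^{-2}\le CR^{-2}+NK^{-2}\le CR^{-2}$, and $\phi$ is holomorphic
there. For large $R$, (\ref{eq:back}) and the mean value inequality on discs of
radius $R/2$ give
\[
\E\sup_{|z-u_j|=R}|\phi(z)|^2\le CR^{-2}.
\]
Fix $R$ so that this is at most $1/2$. By Rouch\'e's theorem, with probability at
least $1/2$ the disc $D(u_j,R)$ contains exactly two eigenvalues. They form a
pair, since the disc is invariant under conjugation. Thus
\begin{equation}
\int_{\lambda_\pm\in D(u_j,R)}q(x,h)\,dx\,dh\ge\frac12.
\label{eq:half}
\end{equation}

It remains to move these pairs toward the axis. For $M(1)$ the function $\log g$
is affine. So $\log\bar g$ is a linear function of $x$ plus a function of
$(\alpha,\sigma)$, and Lemma \ref{lem:w} (ii) holds with equality. Let $b_\omega$
be the corresponding number at $x_0=u_j$, and put
\[
H_\omega(z)=w_\omega(u_j,0)^{1/2}\,F_\omega(u_j+z)\,e^{b_\omega z}.
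\]
By (\ref{eq:q}) and Lemma \ref{lem:w} (i), whenever $\lambda_\pm\in D(u_j,R+4)$,
\begin{equation}
q(x,h)\asymp\int\mu(d\omega)\,|H_\omega(\lambda_+-u_j)H_\omega(\lambda_--u_j)|,
\label{eq:qH}
\end{equation}
with absolute constants. From (\ref{eq:half}) and Lemma \ref{lem:bounded},
respectively, we get
\[
\int\mu(d\omega)\sup_{D(0,R)}|H_\omega|^2\ge c,\qquad
\int\mu(d\omega)\int_{D(0,R+4)}|H_\omega(z)|^2\,|\im z|\le C.
\]
Apply Lemma \ref{lem:compact} to $H_\omega$ with $\varepsilon=c/2C$ and integrate
over $\omega$. Using (\ref{eq:qH}) again, we obtain
$\int_{u_j-1}^{u_j+1}q(x,y^2)\,dx\ge c$ for $0<y\le1$. Summing over $j$ and using
(\ref{eq:rhoq}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
(i) We may assume $Ls^2\le1$, so that $s\le1$. If $\gap(M)\le s$, then one of the
following happens:
\begin{itemize}
\item[(a)] there is a pair with $|h|\le s^2$;
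\item[(b)] there are two eigenvalues in $\HH$ at distance at most $s$.
\end{itemize}
Indeed, two close real eigenvalues give (a). Two close eigenvalues in the same
open half-plane give (b), after conjugation if necessary. In the remaining cases
some non-real eigenvalue is within $s$ of the axis, which gives (a).

By (\ref{eq:B}) with $R=1$, the probability of (a) is at most
\[
Cs^2\int_\R{\cal N}(D(x,3))\,dx\le Cs^2\,{\cal N}(\{0<\im z<3\}).
\]
The part of the strip with $|z|\le L$ contributes at most $CL$ to ${\cal N}$, by
Lemma \ref{lem:bounded}. The rest contributes at most $N\P(\|M\|>L)\le L$. So (a)
has probability at most $CLs^2$.

For every density in $\cP_{N-2}(\delta_z+\delta_{\bar z})$, (\ref{eq:claim}) gives
$\rho_{0,1}(z')\le C|z'-z|^2$. The expected number of eigenvalues in
$D(z,s)\cap\HH$ is then at most $Cs^4$. By Lemma \ref{lem:cond}, (b) has
probability at most $CNs^4\le C(Ls^2)^2\le CLs^2$.

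(ii) We have $\P(\|G_N\|>4\sqrt N)\le e^{-2N}$ by Theorem II.13 of \cite{DS01}.
Hence (i) applies with $K+4\sqrt N$ in place of $L$, and also with $N$. This gives
the upper bound.

For the lower bound we may assume $s\le1$ by monotonicity. Take $A$ and $I$ from
Lemma \ref{lem:example}. Let $\nu$ be the number of eigenvalues $x+iy$ with
$x\in I$ and $0<y\le s/2$. If $\nu\ge1$, then $\gap(M(1))\le s$. The lemma gives
$\E\nu\ge cLs^2$. Theorem \ref{thm:corr} gives $\rho_{0,1}(z)\le C\im z$ and
$\rho_{0,2}(z_1,z_2)\le C\im z_1\im z_2$, so $\E\nu^2\le C(Ls^2+L^2s^4)$. By the
Cauchy--Schwarz inequality,
\[
\P(\nu\ge1)\ge\frac{(\E\nu)^2}{\E\nu^2}\ge c\min\{1,Ls^2\}.\qedhere
\]
\end{proof}

\noindent{\bf Remark 4.}
In Case 2 of Lemma \ref{lem:example}, let each $u_j$ occur only once. With
probability at least $1/2$ the disc $D(u_j,R)$ then contains exactly one
eigenvalue, which must be real. Together with Theorem \ref{thm:real} (ii), this
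shows that the largest expected number of real eigenvalues of $M(t)$ over
$\|A\|\le K\sqrt t$ also has order $\min\{N,\sqrt N+K\}$.

\begin{thebibliography}{99}
\bibitem{BGKS23}
J. Banks, J. Garza-Vargas, A. Kulkarni and N. Srivastava,
Pseudospectral shattering, the sign function, and diagonalization in nearly
matrix multiplication time, Found. Comput. Math. {\bf 23} (2023), 1959--2047.

\bibitem{BGKS24}
J. Banks, J. Garza-Vargas, A. Kulkarni and N. Srivastava,
Overlaps, eigenvalue gaps, and pseudospectrum under real Ginibre and absolutely
continuous perturbations, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 60}
(2024), 2736--2766.

\bibitem{BKMS21}
J. Banks, A. Kulkarni, S. Mukherjee and N. Srivastava,
Gaussian regularization of the pseudospectrum and Davies' conjecture,
Comm. Pure Appl. Math. {\bf 74} (2021), 2114--2131.

\bibitem{Bru91}
M.-F. Bru, Wishart processes, J. Theoret. Probab. {\bf 4} (1991), 725--751.

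\bibitem{Con63}
A. G. Constantine, Some non-central distribution problems in multivariate
analysis, Ann. Math. Statist. {\bf 34} (1963), 1270--1285.

\bibitem{DS01}
K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and
Banach spaces, in: Handbook of the Geometry of Banach Spaces, Vol. I,
North-Holland, 2001, 317--366.

\bibitem{Ede97}
A. Edelman, The probability that a random real Gaussian matrix has $k$ real
eigenvalues, related distributions, and the circular law,
J. Multivariate Anal. {\bf 60} (1997), 203--232.

\bibitem{EKS94}
A. Edelman, E. Kostlan and M. Shub, How many eigenvalues of a random matrix are
real?, J. Amer. Math. Soc. {\bf 7} (1994), 247--267.

\bibitem{EJ24}
L. Erd\H{o}s and H. C. Ji, Wegner estimate and upper bound on the eigenvalue
condition number of non-Hermitian random matrices,
Comm. Pure Appl. Math. {\bf 77} (2024); arXiv:2301.04981.

\bibitem{JSS21}
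V. Jain, A. Sah and M. Sawhney, On the real Davies' conjecture,
Ann. Probab. {\bf 49} (2021), 3011--3031.

\bibitem{KT11}
M. Katori and H. Tanemura, Noncolliding squared Bessel processes,
J. Stat. Phys. {\bf 142} (2011), 592--615.

\bibitem{LM26}
P. Lopatto and M. Meeker, Smallest gaps between eigenvalues of real Gaussian
matrices, Bernoulli {\bf 32} (2026); arXiv:2403.09521.

\bibitem{Mac95}
I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Mui82}
R. J. Muirhead, Aspects of Multivariate Statistical Theory, Wiley, 1982.

\bibitem{Tho24}
E. Thoma, Overcrowding and separation estimates for the Coulomb gas,
Comm. Pure Appl. Math. {\bf 77} (2024).
\end{thebibliography}

\end{document}
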